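\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cC{\mathcal C}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\fM{\mathfrak M}\def\fO{\mathfrak O}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fe{\mathfrak e}
\def\ff{\mathfrak f}\def\fj{\mathfrak j}\def\fn{\mathfrak n}\def\fo{\mathfrak o}
\def\fp{\mathfrak p}\def\fs{\mathfrak s}\def\fI{\mathfrak i}
\def\Si{\Sigma}\def\si{\sigma}\def\om{\omega}\def\dbar{\bar\partial}
\def\lra{\longrightarrow}\def\bu{\bullet}\def\u{\mathbf u}
\def\ov#1{\overline{#1}}\def\wh#1{\widehat{#1}}\def\lr#1{\langle#1\rangle}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
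\def\ev{\operatorname{ev}}\def\nd{\mathrm d}

\begin{document}

\title{A Short Construction of the Orientations\\ in Real Gromov-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Georgieva and Zinger that a real orientation
orients the moduli spaces of stable real maps in all genera, with prescribed signs for
disjoint unions, doublets, nodal strata, and relative spin structures.
The main step is to divide quadratic differentials by the square of a real one-form.
This reduces wall-crossing to a count of zeros on an arc, and the signs at nodes to
linear algebra on residues.
The sign stated by Georgieva and Zinger for an isolated real node contradicts their sign
for disjoint unions when the complex dimension is $3$ modulo~$4$; we correct it.
\end{abstract}

\tableofcontents

\section{Introduction}

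Counting real holomorphic curves requires orienting moduli spaces in which topologically
different involutions meet along walls of codimension one.
Georgieva and Zinger constructed such orientations in all genera in~\cite{GZ1} and
studied their signs in~\cite{GZ2}.
Georgieva and Ionel~\cite{GI} later weakened the hypotheses.
Theorem~1.2 of~\cite{GZ} states the existence of the orientations in this generality,
together with five comparison formulas.
Its proof rests on the main technical results of~\cite{GZ1,GZ2,RBP}.
The present paper proves this theorem, with one necessary correction, from standard facts
about determinant lines and deformations of stable curves.

Let $(X,\om)$ be a symplectic $2n$-manifold, $\phi$ be an involution on~$X$ with
$\phi^*\om=-\om$ and fixed locus~$X^\phi$, and $J$ be an $\om$-tame almost complex
structure with $\phi^*J=-J$.
A \textsf{real bundle pair} over a space with an involution is a complex vector bundle~$V$
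with a \textsf{conjugation}, i.e.~an antilinear lift of the involution whose square is the identity.
We write $V^\R$ for its fixed part.
For a complex line bundle $L$ over~$X$, exchanging the two factors makes
$L\oplus\phi^*\ov L$ and $L\otimes\phi^*\ov L$ into real bundle pairs.

\begin{dfn}[{\cite{GI,GZ}}]
A \textsf{real orientation} $(L,[\psi],\fs)$ on $(X,\om,\phi)$ is a complex line bundle~$L$,
a homotopy class of isomorphisms
$\psi\colon\Lambda^n_\C TX\to L\otimes\phi^*\ov L$ of real bundle pairs,
and a spin structure~$\fs$ on $TX^\phi\oplus L^*|_{X^\phi}$.
Here $X^\phi$ is oriented by the vectors $\psi^{-1}(v\otimes v)$ with $v\ne0$,
and $L^*$ by its complex structure.
\end{dfn}

For $g\in\Z$, $\ell\in\Z^{\ge0}$, and $B\in H_2(X;\Z)$, let
$\ov\fM^{\phi;\bu}_{g,\ell}(B;J)$ be the moduli space of stable real $J$-holomorphic maps
of degree~$B$ with $\ell$ conjugate pairs $(z_i^+,z_i^-)$ of marked points.
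The domains $\Si$ may be nodal and disconnected, and $\chi(\cO_\Si)=1-g$. We set
\[ m=(n-1)/2,\qquad d=\lr{c_1(X,\om),B}/2 .\]

\begin{thm}\label{main_thm}
Let $n$ be odd and $(L,[\psi],\fs)$ be a real orientation on $(X,\om,\phi)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The real orientation determines an orientation~$\fO$ on every
$\ov\fM^{\phi;\bu}_{g,\ell}(B;J)$.
A conjugation on~$L$, if one is given, determines a second orientation~$\fO'$.
These are the two orientations of~\cite{GZ}.
\item The comparisons described in Propositions~\ref{union_prp}--\ref{spin_prp} have
sign $(-1)^\epsilon$, with $\epsilon$ as follows.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{l|l|l}
 & $\fO$ & $\fO'$\\ \hline
disjoint unions & $m(g_1-1)(g_2-1)$ & $m(g_1-1)(g_2-1)+(g_1-1+d_1)(g_2-1+d_2)$\\
doublets & $\lr{c_1(L),\phi_*B}+|S^-|$ & $g-1+|S^-|$\\
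conjugate nodes & $0$ & $1$\\
isolated real node & $mg+1$ & $mg+g+d$\\
relative spin & $d+1$ & $\binom{d+1}2+1$\\
spin & & $1$
\end{tabular}
\end{center}
\end{thm}

The table reproduces Propositions~3.12--3.14, 3.16, and~3.18 of~\cite{GZ}, with one exception:
the summand $mg$ in the fourth row is absent from \cite[Proposition~3.16]{GZ}.
This matters only if $n\equiv3\pmod4$ and $g$ is odd.
Proposition~\ref{error_prp} shows that no orientations satisfy the uncorrected formulas,
so the theorem of~\cite{GZ} cannot be proved without a correction.

The hard part of the earlier proof concerns the Deligne-Mumford space.
There one trivializes $(T^*\Si)^{\otimes2}\oplus2T\Si$ on smooth curves, follows the
trivialization across each type of wall \cite[Proposition~6.1]{GZ1},
and then studies it at conjugate nodes \cite[Proposition~4.18]{GZ2}.
We use instead a real section~$s$ of the logarithmic canonical bundle~$N$ and the inclusion
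$s^2\colon\cO\to N^2$. This has two advantages.
The cokernel consists of jets along a \emph{doubled} divisor, and such jets have an explicit
orientation which survives all collisions of zeros.
Moreover, $N$ and~$s$ make sense on nodal curves and pull back to the normalization,
so the cokernel cancels from every comparison at a node.
Separately, the computations behind the relative spin comparison
\cite[Section~3]{GZ2} are replaced by reading off the degree of one bubble.

Several ingredients are not new.
Stabilizing $TX$ by~$L^*$ is due to~\cite{Ge,GZ1,GI}, and the twist in~\eqref{oT_e} is
from~\cite{GZ1}.
Lemma~\ref{frame_lmm} is known from~\cite{GZ1,RBP}, and Lemma~\ref{square_lmm} is
\cite[Lemma~3.1]{GZ}; we include short proofs of both.
Comparing determinant lines along the divisor of a one-form is classical in connection with
the Mumford isomorphism~\cite{BM}.
Cr\'etois~\cite{Cr} used divisors to study real determinant lines over smooth curves,
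and also identified the orientation line of the real Teichm\"uller space.
The pinching construction is from~\cite{FOOO}.

Section~\ref{nota_sec} lists the background facts.
Section~\ref{constr_sec} constructs the orientations, and Section~\ref{comp_sec} computes
the table.
Section~\ref{past_sec} identifies the orientations with those of~\cite{GZ} and explains
the correction.

\section{Notation and standard facts}
\label{nota_sec}

A \textsf{symmetric surface} $(\Si,\si)$ is a closed Riemann surface, possibly nodal and
disconnected, with an antiholomorphic involution.
Objects invariant under~$\si$ are called \textsf{real}.
Real sections over a disjoint union $S\sqcup\si(S)$ are identified with arbitrary sections
over~$S$.

\subsection{Determinant lines}

An \textsf{orientation} of a Fredholm operator is an orientation~$\fa$ of its determinant line,
and $|\fa|$ denotes the index.
A finite-dimensional vector space is viewed as an operator with target~$0$.
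We use the following standard properties;
see \cite{KM,Z}, \cite[Appendix~A.2]{MS}, and \cite[Chapter~8]{FOOO}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item For an exact triple $0\to D'\to D\to D''\to0$, orientations $\fa$ of~$D'$ and
$\fb$ of~$D''$ have a product~$\fa\fb$, which orients~$D$.
The product is associative.
Interchanging two direct summands, or the two off-diagonal corners of an exact
$3\times3$ square, introduces the sign $(-1)^{|\fa||\fb|}$.
Thus factors of even index can be moved freely, and on a sum of $r$ copies
\begin{equation}\label{shuffle_e}
(\fa\fb)^r=(-1)^{\binom r2|\fa||\fb|}\,\fa^r\fb^r .
\end{equation}
\item A $\C$-linear operator has a complex orientation, and these orientations are
multiplicative.
Conjugating the complex structure multiplies the orientation by $(-1)$ to the complex index.
\item The real Cauchy-Riemann operators $D_V$ on a real bundle pair~$V$ over $(\Si,\si)$
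form an affine space, so an orientation of one orients all of them.
Their index is $(1-g)\operatorname{rk}V+\deg V$.
If $V$ is holomorphic and $P$ is a real effective divisor missing the nodes, then
$0\to V(-P)\to V\to V|_P\to0$ acts as an exact triple with third term $H^0(V|_P)^\si$.
In families, including those in which nodes are smoothed, the determinant lines form
line bundles and all these products are continuous.
\end{enumerate}
We write $\dbar$ for $D_\cO$; its index is $1-g$.
If $f$ is a linear map onto $\R$ or~$\C$, then $[f]$ denotes the orientation it induces
on the quotient by its kernel.
The letter~$\fc$ always denotes a complex orientation, and $\fe$ is the standard orientation of~$\R$.

\subsection{Stable curves and maps}
\label{curves_subs}

Let $\cC$ be a stable symmetric surface $(\Si,\si)$ with $\ell$ conjugate pairs of marked
points.
Let $T$ be the tangent space at~$\cC$ to the real Deligne-Mumford space; its dimension is
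$3(g-1)+2\ell$.
In a chart of this space, each node is smoothed as $xy=t$, and the parameters~$t$ are among
the coordinates.
A conjugate pair of nodes has one complex parameter, while a real node has one real parameter.
At an \textsf{$H$-node}, the coordinates $x$ and~$y$ are real.
At an isolated real node, or \textsf{$E$-node}, $\si(x,y)=(\bar y,\bar x)$, and a fixed circle
appears for $t>0$.
We denote by~$\fn$ the standard orientation of the $t$-plane or the $t$-line.

Let $K$ be the dualizing sheaf of~$\Si$, let $Z=\sum_i(z_i^++z_i^-)$, and put
\[ N=K(Z),\qquad R=H^0(N^2)^\si,\qquad Q=H^0\big(N^2(-Z)\big)^\si .\]
At a marked point or a branch of a node with coordinate~$w$, the \textsf{residue} of
$q\in R$ is the coefficient of $(\nd w/w)^2$.
Since $H^1(N^2(-Z))=0$ by stability, the residues $r_i$ at~$z_i^+$ give an exact sequence
\begin{equation}\label{res_e}
0\lra Q\lra R\xrightarrow{\,(r_1,\ldots,r_\ell)\,}\C^\ell\lra0 .
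\end{equation}

The Kodaira-Spencer map and Serre duality identify the bundle of the spaces~$Q$ with the dual
of the logarithmic tangent bundle, in which $t\partial_t$ replaces $\partial_t$ for each node;
see \cite[Chapters~XI and~XIII]{ACG} and~\cite{Wo}.
The pairing is the restriction to real parts of a $\C$-bilinear one:
regluing along a circle by a vector field~$v$ pairs with~$q$ as $\frac1{2\pi\fI}\oint qv$.
This formula is local, and it yields the following two facts.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item At $t=0$, the vector $t\partial_t$ pairs with $q$ as its residue at the node;
this fixes the overall sign.
On differentials with zero residue there, the pairing is that of the normalization,
with the preimages of the node as new marked points.
\item If a pair $z^\pm$ is added to the marked points, the old space~$Q$ is the annihilator of
the fiber $T_{z^+}\Si$ of the forgetful morphism.
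The quotient of the new space by the old one is $T^*_{z^+}\Si$, paired with $T_{z^+}\Si$ by
a real multiple of the real part of the usual pairing.
\end{enumerate}
We transfer an orientation $\fa$ to the dual orientation~$\fa^*$ by dual bases.
Under the real part of a $\C$-bilinear pairing of $k$-dimensional complex spaces,
$\fc^*=(-1)^k\fc$.

A hat will indicate the normalization at a pair of conjugate nodes or at an $E$-node.
In the first case, the node~$x$ has preimages $z^+_{\ell+1}$ and~$z^+_{\ell+2}$.
In the second, its preimages are $z^\pm_{\ell+1}$.
For a real bundle pair~$V$, there are exact triples
\begin{align}
\label{normC_e}
&0\lra D_V\lra \wh D_V\lra V_x\lra0, &&\xi\mapsto\xi(z_{\ell+1}^+)-\xi(z_{\ell+2}^+),\\
\label{normE_e}
&0\lra D_V\lra \wh D_V\lra V_x^\R\lra0, &&\xi\mapsto\Im\xi(z_{\ell+1}^+),
\end{align}
respectively.
Taking $V=\cO$, we associate with an orientation $\fo$ of~$\dbar$ the orientation
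$\wh\fo=\fo\fc$ or $\wh\fo=\fo\fe$ of~$\dbar$ on~$\wh\Si$.

At a real map~$u$ with stable marked domain, the virtual tangent space of the moduli space
of maps sits in an exact triple
\begin{equation}\label{tangent_e}
0\lra D_{u^*TX}\lra T\ov\fM^{\phi;\bu}_{g,\ell}(B;J)\lra T\lra0 .
\end{equation}
As in~\cite{GZ}, orienting the moduli space means orienting its virtual tangent spaces
continuously.

\section{Construction of orientations}
\label{constr_sec}

An orientation~$\fo$ of~$\dbar$ will determine orientations $\fo_V$ and~$\fo_T$ of
the two ends of~\eqref{tangent_e}.
Both change sign with~$\fo$, so their product is canonical.

\subsection{Real bundle pairs}

Let $W$ be a real bundle pair of rank $r\ge3$ over $(\Si,\si)$, with a real trivialization of
$\Lambda^r_\C W$ and a compatible spin structure on~$W^\R$.
A real frame of~$W$ is \textsf{distinguished} if it has determinant~$1$ and its restriction
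to~$\Si^\si$ lifts to the spin structure.

\begin{lmm}\label{frame_lmm}
Distinguished frames exist and are unique up to homotopy.
In a family, a distinguished frame over one fiber extends to distinguished frames over
the nearby fibers.
\end{lmm}

\begin{proof}
The fixed locus is a graph, and $\mathrm{Spin}(r)$ is connected and simply connected.
So the spin bundle has a section, unique up to homotopy.
The surface is built from this graph by attaching pairs of cells of dimension at most~$2$
which are exchanged by~$\si$.
To extend a real frame or a homotopy over such a pair, it suffices to extend it over one
of the two cells.
The obstructions lie in $\pi_i(\mathrm{SL}_r\C)$ with $i\le2$, and these vanish.

In a family, extend the frame to a neighborhood of the fiber, average it under the conjugation,
and rescale one vector to restore the determinant.
The spin lift is a section of a double cover over the compact set~$\Si^\si$.
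It therefore extends to the fixed loci of the nearby fibers.
\end{proof}

For a real map $u\colon\Si\to X$ of degree~$B$, put
\[ V=u^*TX,\qquad H=u^*(L^*\oplus\phi^*\ov L{}^*),\qquad W=V\oplus H,\qquad r=n+2 .\]
Then $\deg u^*L=d$ and $\binom r2\equiv m+1\pmod2$.
Projection to the first summand identifies $H^\R$ with $u^*L^*|_{\Si^\si}$.
It also identifies $D_H$ with a $\C$-linear operator on~$u^*L^*$ of complex index
\[ j=1-g-d, \]
and so gives $D_H$ a \textsf{projection orientation}~$\fp$.
The isomorphism~$\psi$ and the real isomorphism
$v\otimes w\mapsto-\fI(v,0)\wedge(0,w)$ onto $\Lambda^2_\C H$ trivialize $\Lambda^r_\C W$,
and $\fs$ is a compatible spin structure on~$W^\R$.
A distinguished frame identifies $D_W$ with $r$ copies of~$\dbar$.
We define the orientation $\fo_V$ of~$D_V$ by
\begin{equation}\label{oV_e}
\fo_V\,\fp=\fo^r .
\end{equation}
By Lemma~\ref{frame_lmm}, it is well-defined and continuous, also across nodal maps.
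Since $r$ is odd, it changes sign with~$\fo$.

If $L$ has a conjugation, the $\C$-linear operator above can be taken to be
$A\otimes\C=A\oplus\fI A$, where $A$ is a real Cauchy-Riemann operator on~$u^*L^*$.
For either orientation~$\fa$ of~$A$, this gives the same orientation $\fp'=\fa^2$ of~$D_H$.
We define $\fo_V'$ by~\eqref{oV_e} with $\fp'$ in place of~$\fp$.

\begin{lmm}\label{square_lmm}
We have $\fp'=(-1)^{\binom j2}\fp$, and thus $\fo_V'=(-1)^{\binom j2}\fo_V$.
\end{lmm}

\begin{proof}
We prove the first identity for any Fredholm operator~$A$ of index~$j$.
If $A$ is onto, the sign is that of reordering $e_1,\ldots,e_j,\fI e_1,\ldots,\fI e_j$ into
$e_1,\fI e_1,\ldots,e_j,\fI e_j$.
In general, enlarge the domain to obtain an exact triple $0\to A\to A'\to\R^k\to0$ with $A'$ onto.
By~\eqref{shuffle_e}, the exponent for~$A$ is
$\binom{j+k}2-\binom k2-jk=\binom j2$.
\end{proof}

\subsection{Doubled divisors}

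Let $M$ be a real holomorphic line bundle on~$\Si$ and $P$ be a real effective divisor missing
the nodes. Fix an orientation of~$\Si^\si$ near~$P$.
The space $H^0(M|_{2P})^\si$ is a direct sum of even-dimensional spaces of jets,
which we orient as follows.
\begin{itemize}[leftmargin=*]
\item A conjugate pair $\{p,\si(p)\}$ of multiplicity~$k$ in~$P$ contributes the jets at~$p$,
with their complex orientation.
Their complex dimension is~$2k$, so using $\si(p)$ gives the same result.
\item A real point of multiplicity~$k$ contributes the space with basis
$e,we,\ldots,w^{2k-1}e$.
Here $e$ is a real local frame of~$M$, and $w$ is a real coordinate centered at the point and
increasing along~$\Si^\si$.
\end{itemize}
Replacing $(e,w)$ by $(ae,bw)$ to leading order changes the last basis by a matrix of
determinant $a^{2k}b^{k(2k-1)}$.
We thus obtain a well-defined orientation~$\fj$ of $H^0(M|_{2P})^\si$.
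Reversing the orientation of~$\Si^\si$ at a point of multiplicity~$k$ multiplies~$\fj$
by~$(-1)^k$.

\begin{lmm}\label{jet_lmm}
The orientation~$\fj$ is continuous in families of $(\Si,M,P)$, even when points of~$P$ collide
or reach~$\Si^\si$.
\end{lmm}

\begin{proof}
Near a nonreal point, the jets form a complex vector bundle.
Near a real point, they form the space $\R[w]/(h^2)$, where $h$ is a monic real polynomial
that varies continuously.
The monomials are a continuous frame, so it suffices to show that they determine~$\fj$
for every~$h$.
They can be replaced by any monic polynomials of the same degrees.

Suppose $h=h_1h_2$ with $h_1,h_2$ monic, real, and coprime.
Use the basis consisting of the $w^i$ with $i<2\deg h_1$, followed by the $h_1^2w^i$ with
$i<2\deg h_2$. The map
\[ \R[w]/(h^2)\lra\R[w]/(h_1^2)\oplus\R[w]/(h_2^2) \]
is then block triangular.
Its diagonal blocks are the identity and multiplication by~$h_1^2$, so its determinant is
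a nonzero square.
This reduces the claim to $h=h_0^k$ with $h_0$ irreducible.
The case of linear~$h_0$ is the definition of~$\fj$.
If $h_0=(w-a)(w-\bar a)$ with $\Im a>0$, use the pairs $h_0^i,wh_0^i$ with $0\le i<2k$.
On the $i$-th graded piece of the filtration of $\C[w]/(w-a)^{2k}$ by powers of~$w-a$,
this pair is $1,a$ times a generator. It is thus positively oriented.
\end{proof}

\subsection{Spaces of curves}

Call a stable curve~$\cC$ \textsf{well-marked} if every irreducible component carries at least
two marked points. This is an open condition.
Call $s\in H^0(N)^\si$ \textsf{admissible} if it is nonzero at every node and does not
vanish identically on any irreducible component.

Let $\cC$ be well-marked.
On a compact connected Riemann surface, a one-form with simple poles can have any prescribed
residues with sum zero.
Hence no node or marked point is a common zero of the sections of~$N$, and a generic real section is
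admissible.
Since $H^1(N)=0$, an admissible section extends to admissible sections on the nearby curves.
If $\Si$ is smooth, then $h^0(N)\ge2$ on each component.
The inadmissible sections then form finitely many subspaces of codimension at least~$2$,
so the admissible ones form a connected set.

Choose an admissible~$s$, with zero divisor~$P$, and an orientation of~$\Si^\si$ near~$P$.
The sequence
\[ 0\lra\cO\xrightarrow{\ s^2\ }N^2\lra N^2|_{2P}\lra0 \]
gives $R$ the orientation~$\fo\fj$.
Using~\eqref{res_e}, define the orientation $\fo_Q$ of~$Q$ by
\begin{equation}\label{oQ_e}
\fo_Q\,[\bar r_1]\cdots[\bar r_\ell]=\fo\,\fj .
\end{equation}
By Lemma~\ref{jet_lmm}, it depends continuously on all the data, also at nodal curves.

If $\Si$ is smooth, we always use an orientation of the whole of~$\Si^\si$.
A real one-form without poles on a circle has an even number of zeros there,
counted with multiplicity.
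So $\fo_Q$ does not depend on this orientation.
By connectedness, it does not depend on~$s$ either.
With $|\si|$ denoting the number of fixed circles, we orient~$T$ by
\begin{equation}\label{oT_e}
\fo_T=(-1)^{g-1+|\si|}\,\fo_Q^* .
\end{equation}

\begin{prp}\label{wall_prp}
The assignment $\fo\mapsto\fo_T$ extends continuously to all well-marked curves.
\end{prp}

\begin{proof}
Work in a chart, with a continuous choice of~$\fo$.
Strata of codimension at least~$2$ do not disconnect it, so it suffices to cross a wall $t=0$
at a curve with a single real node.
Choose $s$ and an orientation of the fixed locus near~$P$ continuously in~$t$.
The resulting~$\fo_Q$ is continuous.
Its dual orientation of~$T$ flips at $t=0$, because $Q$ is dual to a frame containing~$t\partial_t$.
We must find exactly one further flip in~\eqref{oT_e}.
It can come from $|\si|$, or from the need to orient the whole fixed locus.

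At an $E$-node, a circle without zeros of~$s$ appears and the other circles persist.
So $|\si|$ provides the flip.

At an $H$-node, remove a small neighborhood of the node containing no zeros of~$s$.
What remains of the fixed locus is a union of circles, whose orientations we keep fixed,
and two arcs.
The arcs end at two points of the $x$-axis and two points of the $y$-axis.
Each of the two smoothings joins the $x$-ends to the $y$-ends, in one of the two possible ways.
There are two cases.
\begin{itemize}[leftmargin=*]
\item Each arc joins an $x$-end to a $y$-end.
One smoothing closes the arcs into two circles, and the other into one.
Orienting both arcs from the $y$-end to the $x$-end is compatible with both smoothings.
So $|\si|$ provides the only flip.
\item One arc joins the two $x$-ends, and the other joins the two $y$-ends.
Both smoothings give one circle.
If the orientation of the first arc is kept, that of the second is reversed.
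In the normalization, the second arc closes up to a circle on which $s$ has a single
simple pole.
So $s$ has an odd number of zeros on this arc, and $\fj$ provides the only flip.\qedhere
\end{itemize}
\end{proof}

\begin{prp}\label{curves_prp}
For well-marked curves, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Adding a pair $z^\pm$ of marked points multiplies $\fo_T$ by the complex orientation of
$T_{z^+}\Si$.
\item On a disjoint union, $(\fo_1\fo_2)_T=(\fo_1)_T(\fo_2)_T$.
\item Let $\Si=\Si_1\sqcup\si(\Si_1)$, with $\Si_1$ of genus~$g_1$, and let
$S^-=\{i\colon z_i^-\in\Si_1\}$.
If $\fo$ is the complex orientation given by~$\Si_1$, then $\fo_T=(-1)^{g_1-1+|S^-|}\fc$.
\item At a conjugate pair of nodes, $\fo_T=-\wh\fo_T\,\fn$.
\item At an $E$-node, $\fo_T=\wh\fo_T\,\fn$.
\end{enumerate}
\end{prp}

\begin{proof}
By continuity, we may assume that $\Si$ is smooth in (a)--(c) and that $\wh\Si$ is smooth
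in (d) and~(e).

(a) We may assume that $s(z^+)\neq0$.
Use the same~$s$ for the new curve; it acquires zeros at~$z^\pm$.
Let $b$ and $r_{\ell+1}$ be the coefficients of $\nd w^2/w$ and $\nd w^2/w^2$ at~$z^+$.
The right side of~\eqref{oQ_e} is multiplied by $[b][r_{\ell+1}]=[\bar b][\bar r_{\ell+1}]$.
So $\fo_Q$ is multiplied by~$[\bar b]$, which is dual to the complex orientation of
$T_{z^+}\Si$ by~(K2).

(b) The factors $\fj$ and $[\bar r_i]$ are even-dimensional, and $g-1+|\si|$ is additive.

(c) The orientation $\fo\fj$ is complex with respect to~$\Si_1$, and $\bar r_i$ is
$\C$-linear exactly when $i\in S^-$.
Thus $\fo_Q=(-1)^{\ell-|S^-|}\fc$.
Dualizing contributes $3(g_1-1)+\ell$ to the exponent, and the twist in~\eqref{oT_e} is trivial.

For (d) and~(e), note that $N$ pulls back to~$\wh N$.
We use the pullback of~$s$ on~$\wh\Si$, so that $P$ and~$\fj$ are the same for the two curves.
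Let $\rho\ne0$ be the residue of the one-form~$s$ at $z_{\ell+1}^+$.
Multiplication by~$s^2$ maps \eqref{normC_e} or~\eqref{normE_e} for~$\cO$ to the same triple
for~$N^2$, acting by~$\rho^2$ on the last term.
We compare~\eqref{oQ_e} for the two curves and cancel the common factors $\fj$ and
$[\bar r_1],\ldots,[\bar r_\ell]$.

(d) Multiplication by~$\rho^2$ preserves the orientation of~$\C$. Hence
\[ \fo_Q\,[r_{\ell+1}-r_{\ell+2}]=\wh\fo_Q\,[\bar r_{\ell+1}][\bar r_{\ell+2}]
=\wh\fo_Q\,[r_{\ell+1}][r_{\ell+1}-r_{\ell+2}] ,\]
and so $\fo_Q=\wh\fo_Q[r_{\ell+1}]$.
By~(K1), the dual of $[r_{\ell+1}]$ gives~$-\fn$ on the nearby smooth curves.
These have the same twist in~\eqref{oT_e} as~$\wh\Si$.

(e) The residues of $s$ at $z^\pm_{\ell+1}$ are both opposite and conjugate,
so $\rho^2<0$. Hence
\[ \fo_Q\,[-\Im r_{\ell+1}]=\wh\fo_Q\,[\bar r_{\ell+1}]
=\wh\fo_Q\,[\Re r_{\ell+1}][-\Im r_{\ell+1}] ,\]
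and so $\fo_Q=\wh\fo_Q[\Re r_{\ell+1}]$.
By~(K1), the dual of the last factor gives~$\fn$ for $t>0$.
On this side, both $g$ and $|\si|$ exceed their values for~$\wh\Si$ by one,
so the twist is again unchanged.
\end{proof}

\subsection{Spaces of maps}

At a real map with well-marked domain, we orient the middle term of~\eqref{tangent_e} by
\begin{equation}\label{O_e}
\fO=\fo_V\,\fo_T,\qquad \fO'=\fo'_V\,\fo_T=(-1)^{\binom j2}\fO .
\end{equation}
These orientations do not depend on~$\fo$ or on the order of the pairs of marked points.
They are continuous by Lemma~\ref{frame_lmm} and Proposition~\ref{wall_prp}.

At an arbitrary stable map, add pairs of marked points until the domain is well-marked,
and orient the fiber of the forgetful morphism by the complex orientations at the new
points~$z^+$.
Two choices of additional points can be made disjoint by a small perturbation.
By Proposition~\ref{curves_prp}(a), each then gives the same orientation as their union.
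This defines $\fO$ and~$\fO'$ on all of $\ov\fM^{\phi;\bu}_{g,\ell}(B;J)$.

\section{Comparisons of orientations}
\label{comp_sec}

None of the comparisons below is affected by adding marked points, so we may assume that
the domains are well-marked.
In each case we compute the sign for~$\fO$ and deduce the sign for~$\fO'$ from~\eqref{O_e}.
Congruences are modulo~$2$.

\subsection{Disjoint unions and doublets}

\begin{prp}\label{union_prp}
Let $\u_i\in\ov\fM^{\phi;\bu}_{g_i,\ell_i}(B_i;J)$ and $d_i=\lr{c_1(X,\om),B_i}/2$ for $i=1,2$.
The orientation at $\u_1\sqcup\u_2$ is $(-1)^\epsilon$ times the product of the orientations
at $\u_1$ and~$\u_2$, where $\epsilon=m(g_1-1)(g_2-1)$ for~$\fO$.
For~$\fO'$, the exponent is $\epsilon+(g_1-1+d_1)(g_2-1+d_2)$.
\end{prp}

\begin{proof}
Take $\fo=\fo_1\fo_2$ and put $k=(g_1-1)(g_2-1)$.
The projection orientations are multiplicative.
By \eqref{shuffle_e} and~\eqref{oV_e}, $\fo_V=(-1)^{(m+1)k}(\fo_1)_V(\fo_2)_V$.
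Apply Proposition~\ref{curves_prp}(b) and move $(\fo_2)_V$ past $(\fo_1)_T$.
This contributes another~$k$, for a total of~$mk$.
For~$\fO'$, add $\binom{j_1+j_2}2-\binom{j_1}2-\binom{j_2}2=j_1j_2$.
\end{proof}

Let $u\colon\Si_1\to X$ be a stable $J$-holomorphic map of genus~$g$ and degree~$B$ with
$\ell$ marked points, and let $S^-\subset\{1,\ldots,\ell\}$.
Its \textsf{doublet} is the real map $u\sqcup(\phi\circ u)$ from $\Si_1\sqcup\ov\Si_1$.
The $i$-th marked point of~$\Si_1$ is labeled $z_i^-$ if $i\in S^-$, and $z_i^+$ otherwise.

\begin{prp}\label{doublet_prp}
The doubling map to $\ov\fM^{\phi;\bu}_{2g-1,\ell}(B-\phi_*B;J)$ takes the complex orientation
to $(-1)^{\lr{c_1(L),\phi_*B}+|S^-|}\fO$ and to $(-1)^{g-1+|S^-|}\fO'$.
\end{prp}

\begin{proof}
Let $\fo$ be the complex orientation given by~$\Si_1$. Then $\fo^r$ is the complex
orientation of~$D_W$.
The complex structures on~$D_H$ given by the projection and by restriction to~$\Si_1$ agree on
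the sections of~$L^*$ over~$\Si_1$.
They are conjugate on the sections of~$L^*$ over~$\ov\Si_1$, where the complex index is
$k=1-g+\lr{c_1(L),\phi_*B}$.
Thus $\fo_V=(-1)^k\fc$, and Proposition~\ref{curves_prp}(c) gives the first sign.
If $L$ has a conjugation, then $j=2k$ and $\binom j2\equiv k$.
\end{proof}

\subsection{Nodal strata}

Let $\fM_\C\subset\ov\fM^{\phi;\bu}_{g-2,\ell+2}(B;J)$ be the locus where $z^+_{\ell+1}$ and
$z^+_{\ell+2}$ have the same image.
Its normal space is $V_x$, with the complex orientation~$\fc_V$.
Let $\fM_E\subset\ov\fM^{\phi;\bu}_{g-1,\ell+1}(B;J)$ be the locus where $z^+_{\ell+1}$ maps
to~$X^\phi$.
Its normal space is $V_x/V_x^\R$.
We orient it by~$\nu$, where $\fe_V\nu=\fc_V$ and $\fe_V$ is the orientation of~$X^\phi$.

The \textsf{intrinsic} orientation of either locus is the one whose product with the normal
orientation is the orientation of the ambient space.
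Identifying marked points to form nodes immerses both loci in $\ov\fM^{\phi;\bu}_{g,\ell}(B;J)$.
The \textsf{pullback} orientation is the one whose product with~$\fn$ is the orientation of
the latter space.
In both descriptions, the tangent space of the locus is the extension of~$\wh T$ by the
operator~$D_V$ of the nodal map.
Distinguished frames pull back to distinguished frames on~$\wh\Si$.

\begin{prp}\label{Cnode_prp}
The intrinsic and pullback orientations of~$\fM_\C$ are equal for~$\fO$ and opposite for~$\fO'$.
\end{prp}

\begin{proof}
The last term of~\eqref{normC_e} for~$H$ is $H_x=L^*_x\oplus\ov{L^*_{\si(x)}}$.
The projection orientations induce on it the complex orientation of $L^*_x\oplus L^*_{\si(x)}$,
so $\wh\fp=-\fp\,\fc_H$.
Since $\wh\fo^r=\fo^r\fc_V\fc_H$, we obtain $\wh\fo_V=-\fo_V\fc_V$.
The intrinsic orientation is therefore $-\fo_V\wh\fo_T$.
By Proposition~\ref{curves_prp}(d), so is the pullback orientation.
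For~$\fO'$, add $\binom{j+2}2-\binom j2=2j+1$.
\end{proof}

\begin{prp}\label{Enode_prp}
The intrinsic and pullback orientations of~$\fM_E$ differ by $(-1)^{mg+1}$ for~$\fO$ and by
$(-1)^{mg+g+d}$ for~$\fO'$.
\end{prp}

\begin{proof}
Under the projection, the last map in~\eqref{normE_e} for~$H$ becomes
\[ \xi\longmapsto\big(\xi(z^+_{\ell+1})-\xi(z^-_{\ell+1})\big)/2\fI\ \in L^*_x .\]
It is $\C$-linear, so $\wh\fp=\fp\,\fe_H$, where $\fe_H$ is the complex orientation of
$H_x^\R=L_x^*$.
By~\eqref{shuffle_e},
\[ \wh\fo^r=(\fo\fe)^r=(-1)^{(m+1)(g-1)}\fo^r\fe_V\fe_H,\qquad\text{so}\qquad
\wh\fo_V=(-1)^{(m+1)(g-1)}\fo_V\fe_V .\]
The isomorphism $\Im\colon V_x/V_x^\R\to V_x^\R$ takes $\nu$ to
$(-1)^{\binom n2}\fe_V=(-1)^m\fe_V$.
Since $n$ is odd and $\dim\wh T\equiv g$,
\[ \wh\fo_V\wh\fo_T=(-1)^{(m+1)(g-1)+m+g}\,\fo_V\wh\fo_T\,\nu
=(-1)^{mg+1}\,\fo_V\wh\fo_T\,\nu .\]
By Proposition~\ref{curves_prp}(e), the pullback orientation is $\fo_V\wh\fo_T$.
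For~$\fO'$, add $\binom{j+1}2-\binom j2=1-g-d$.
\end{proof}

\subsection{Rational maps}
\label{rational_subs}

Let $\tau(z)=1/\bar z$ and let $u\colon(\P^1,\tau)\to(X,\phi)$ be a real map.
We recall the orientation of~$D_V$ defined by a frame of~$V^\R$ over the unit circle
\cite[Section~8.1]{FOOO}.
Extend the frame to a real frame over an annulus and collapse the two boundary circles.
This gives a chain of spheres $S\cup\P^1\cup\tau(S)$, where $S$ comes from the unit disk and
$V$ is trivialized over the middle sphere.
The operator on the middle sphere is onto, and its kernel is oriented by the frame.
The operator on the sections over~$S$ vanishing at the node has a complex orientation.
Their product is the \textsf{pinching orientation}~$\ff_V$.
It is defined for any real bundle pair with such a frame, and it is multiplicative under
direct sums.

A nowhere zero section~$e$ of $u^*L^*$ over the unit circle determines a frame of~$V^\R$ up to
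homotopy, by requiring that its sum with $(e,\fI e)$ lift to~$\fs$.
(If $n=1$, first add a trivial summand of rank~$2$ to~$V$.)
For the \textsf{associated relative spin structure}, $e$ extends without zeros over the unit disk.
If $L$ has a conjugation with $L^\R$ orientable, the \textsf{associated spin structure} is
obtained by taking $e$ to be real.

Either choice orients the space of parametrized marked maps, by $\ff_V$ times the complex
orientations at the points~$z_i^+$.
Following~\cite{GZ}, we orient the Lie algebra of $\operatorname{Aut}(\P^1,\tau)$ by the positive
rotation followed by~$T_0\C$.
We then orient the moduli space so that the Lie algebra followed by the moduli space gives the
orientation of the parametrized space.

\begin{prp}\label{spin_prp}
On the space of maps from $(\P^1,\tau)$, the relative spin orientation equals
$(-1)^{d+1}\fO$ and $(-1)^{\binom{d+1}2+1}\fO'$.
The spin orientation, when defined, equals $-\fO'$.
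\end{prp}

\begin{proof}
Let $\fo$ be the standard orientation of $\ker\dbar=\R$.
The sum of the frames of $V^\R$ and~$H^\R$ extends, after rescaling, to a distinguished frame.
Hence $\ff_V\ff_H=\fo^r$.
Use $e$ to pinch~$u^*L^*$, and let $b$ be the degree of the resulting bundle on~$\tau(S)$.
The orientations $\ff_H$ and~$\fp$ agree on the middle sphere and on the sections of~$L^*$
over~$S$.
They come from conjugate complex structures on the sections of~$L^*$ over~$\tau(S)$ vanishing at
the node, where the complex index is~$b$.
Thus $\ff_V=(-1)^b\fo_V$.
In the relative spin case, $b=-d$.
In the spin case, the two outer spheres have equal degrees, so $b=-d/2$.

By adding and forgetting marked points, we may assume that $\ell=2$, $z_1^+=0$, and
$z_2^+=a$ with $a>0$ small.
As $a\to0$, the curve acquires an $E$-node with parameter $t=a^2$.
We label its normalization so that $z_1^+,z_2^+,z_3^+$ lie on the same sphere.
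Then $\wh\fo$ is the complex orientation given by that sphere, and
Proposition~\ref{curves_prp}(c),(e) gives
\begin{equation}\label{M02_e}
\fo_T=-\partial_a .
\end{equation}
The complex orientation at $(z_1^+,z_2^+)$ is given by the rotation, then $T_0\C$,
then~$-\partial_a$.
So the moduli space receives the orientation $\fo_T\ff_V$.
Both factors have odd index, and so this equals $-\ff_V\fo_T=(-1)^{b+1}\fO$.
For~$\fO'$, add $\binom{1-d}2=\binom d2$, which is congruent to $d/2$ if $d$ is even.
\end{proof}

\section{Relation to past work and a correction}
\label{past_sec}

\subsection{Identification of the orientations}

The following statement completes the proof of Theorem~\ref{main_thm}.

\begin{prp}
The orientations $\fO$ and~$\fO'$ are those defined in \cite[Section~3.3]{GZ}.
\end{prp}

\begin{proof}
The definitions of $\fo_V$ and~$\fo'_V$ are the same as in~\cite{GZ}, so it suffices to
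compare~$\fo_T$ on smooth well-marked curves.
The recipe of~\cite{GZ} first orients $D_{K^2}$.
It then adds the cotangent lines at the points~$z_i^+$, oriented so that
Proposition~\ref{curves_prp}(a) holds, dualizes, and twists as in~\eqref{oT_e}.
The sign of Serre duality, which affects the result by $(-1)^{g-1}$, is fixed there by
requiring~\eqref{M02_e}.
By the computation in the proof of Proposition~\ref{curves_prp}(a), our recipe has the same form.
It remains to compare the two orientations of~$D_{K^2}$.

The section~$s$ identifies $K$ with $M=\cO(P-Z)$.
We orient $D_{M^2}$ through the inclusions $\cO\subset\cO(2P)\supset M^2$, using~$\fj$ on
both quotients.
In~\cite{GZ}, one requires instead that its product with the square of an orientation of
$D_{M^{-1}}$ be~$\fo^3$ in a distinguished frame of $M^2\oplus M^{-1}\oplus M^{-1}$.
The spin structure is given by $(e^2,e^{-1},e^{-1})$, with $e$ a nowhere zero section of~$M^\R$.

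Both rules make sense for every real effective divisor~$P$ of even degree on each fixed circle,
and both are continuous.
So we may move the real points of~$P$ off~$\Si^\si$ in pairs, and then pinch off a sphere
around each point of $P+Z$.
The curve becomes $\Si\cup S\cup\si(S)$, where $S$ is a union of spheres, and the section~$1$
trivializes $M$ over~$\Si$.
Let $\fo_i$ be the orientation of $D_{M^i}$ given by $\fo$ over~$\Si$ and the complex
orientation on the sections over~$S$ vanishing at the nodes.
Our rule takes $\fo_0$ to~$\fo_2$, because the inclusions are the identity over~$\Si$ and
$\C$-linear over~$S$.
The frame $(1,1,1)$ over~$\Si$ extends to a distinguished frame, which is $\C$-linear over~$S$.
Hence $\fo_2\fo_{-1}\fo_{-1}=\fo_0^3$, and the other rule also takes $\fo_0$ to~$\fo_2$.
\end{proof}

\subsection{The sign at an isolated real node}

Proposition~3.16 of~\cite{GZ} asserts Proposition~\ref{Enode_prp} with the exponents
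$1$ and $g+d$.
These agree with ours if $n\equiv1\pmod4$.
The next argument is independent of our construction.

\begin{prp}\label{error_prp}
Suppose $n\equiv3\pmod4$ and $X^\phi\ne\emptyset$, as for $\P^3$ with its standard conjugation.
No system of orientations satisfies the first claims of both Propositions~3.12 and~3.16
of~\cite{GZ}. The same holds for their second claims.
\end{prp}

\begin{proof}
Proposition~3.12 of~\cite{GZ} is our Proposition~\ref{union_prp}.
Let $\u_1$ be a constant real map from a smooth curve of genus~$2$.
Let $\wh\u_2$ be a constant real map from $(\P^1,\tau)$ with two pairs of marked points.
Gluing the last pair gives a map~$\u_2$ of genus~$1$ with an $E$-node, and $\u_1\sqcup\u_2$
has genus~$2$.
Let $\delta_1$ and $\delta_2$ be the signs comparing the intrinsic and pullback orientations
at $\wh\u_2$ and at $\u_1\sqcup\wh\u_2$, respectively.
Both normal directions belong to the second factor and are ordered last.
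So $\delta_1\delta_2$ is the product of the disjoint union signs for
$(g_1,g_2)=(2,0)$ and $(g_1,g_2)=(2,1)$.
As $m$ is odd, this product is $-1$ for the first claim of Proposition~3.12 and $+1$ for
the second.
The two claims of Proposition~3.16 give $\delta_1\delta_2=+1$ and $\delta_1\delta_2=-1$,
respectively.
\end{proof}

The discrepancy comes from one step in the proof of \cite[Proposition~3.16]{GZ}.
There the sign relating $(\fo\fe)^n$ to $\fo^n\fe^n$ is taken to be $(-1)^m$.
By~\eqref{shuffle_e}, it is $(-1)^{m(g-1)}$, and the ratio of the two is the missing
factor~$(-1)^{mg}$.

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths,
\emph{Geometry of Algebraic Curves, Volume~II}, Grundlehren Math. Wiss.~268, Springer, 2011.

\bibitem{BM} A.~Beilinson and Yu.~Manin,
\emph{The Mumford form and the Polyakov measure in string theory},
Comm. Math. Phys.~107 (1986).

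\bibitem{Cr} R.~Cr\'etois,
\emph{D\'eterminant des op\'erateurs de Cauchy-Riemann r\'eels et application \`a
l'orientabilit\'e d'espaces de modules de courbes r\'eelles}, arXiv:1207.4771;
English summary in arXiv:1309.3110.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono,
\emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction},
AMS/IP Stud. Adv. Math.~46, 2009.

\bibitem{Ge} P.~Georgieva,
\emph{Open Gromov-Witten disk invariants in the presence of an anti-symplectic involution},
Adv. Math.~301 (2016).

\bibitem{GI} P.~Georgieva and E.~Ionel,
\emph{A Klein TQFT: the local real Gromov-Witten theory of curves}, Adv. Math.~391 (2021).

\bibitem{GZ1} P.~Georgieva and A.~Zinger,
\emph{Real Gromov-Witten theory in all genera and real enumerative geometry: construction},
Ann. of Math.~188 (2018); arXiv:1504.06617.

\bibitem{GZ2} P.~Georgieva and A.~Zinger,
\emph{Real Gromov-Witten theory in all genera and real enumerative geometry: properties},
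J. Symplectic Geom.~17 (2019); arXiv:1507.06633.

\bibitem{RBP} P.~Georgieva and A.~Zinger,
\emph{On the topology of real bundle pairs over nodal symmetric surfaces},
Topology Appl.~214 (2016); arXiv:1512.07216.

\bibitem{GZ} P.~Georgieva and A.~Zinger,
\emph{Geometric properties of real Gromov-Witten invariants}, arXiv:2311.11994,
version of November 2023.

\bibitem{KM} F.~Knudsen and D.~Mumford,
\emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''},
Math. Scand.~39 (1976).

\bibitem{MS} D.~McDuff and D.~Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., AMS Colloq. Publ.~52, 2012.

\bibitem{Wo} S.~Wolpert,
\emph{Infinitesimal deformations of nodal stable curves}, Adv. Math.~244 (2013);
arXiv:1204.3680.

\bibitem{Z} A.~Zinger,
\emph{The determinant line bundle for Fredholm operators: construction, properties, and
classification}, Math. Scand.~118 (2016).

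\end{thebibliography}

\end{document}
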